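\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{example}[theo]{Example}

\newenvironment{proof}{\noindent {\sc Proof}.}
                {\phantom{a} \hfill \framebox[2.2mm]{ } \bigskip}
\newenvironment{proofof}{\noindent {\sc Proof of Theorem}}
                {\phantom{a} \hfill \framebox[2.2mm]{ } \bigskip}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\mult}{\operatorname{mult}}

\title{Decomposing complete equipartite multigraphs into cycles: \\ a short proof by lifting and merging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle \baselineskip 17pt

\begin{abstract}
We give a short proof of a theorem of Bahmanian and \v{S}ajna: a decomposition of $\lambda m K_n$ into cycles of lengths $c_1,\dots,c_k$ yields a decomposition of $\lambda K_{n\times m}$ into cycles of lengths $c_1m,\dots,c_km$, with an additional 1-factor in each when the degree is odd. The proof uses neither amalgamation nor equitable edge colourings. Its only tool is the fact that a union of two perfect matchings is bipartite.
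\end{abstract}

\section{Introduction}

Subgraphs of a graph $\G$ are said to {\em decompose} $\G$ if each edge of $\G$ belongs to exactly one of them. A {\em $(c_1,\ldots,c_k)$-cycle decomposition} of a regular graph consists of $k$ cycles, the $i$-th of length $c_i$, together with one 1-factor when the degree is odd.

For complete graphs, the possible lists of lengths were determined by Bryant, Horsley, and Pettersson \cite{BHP}, who thereby settled a conjecture of Alspach. The answer is now known for all complete multigraphs, by the following result of Bryant, Horsley, Maenhaut, and Smith.

\begin{theo}\label{thm:BHMS} {\rm \cite{BHMS}}
The multigraph $\mu K_n$ has a $(c_1,\ldots,c_k)$-cycle decomposition if and only if
\begin{description}
\item[(B1)] $2 \le c_i \le n$ for every $i$;
\item[(B2)] $c_1+\cdots+c_k=n\lfloor \mu(n-1)/2 \rfloor$;
\item[(B3)] $\sum_{c_i=2} c_i \le (\mu-1)\binom{n}{2}$ when $\mu$ is odd; and
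\item[(B4)] $\max_i c_i+k-2 \le \frac{\mu}{2}\binom{n}{2}$ when $\mu$ is even.
\end{description}
\end{theo}

Less is known about the complete equipartite multigraph $\lambda K_{n\times m}$, which has $n$ parts of size $m$ and $\lambda$ edges between any two vertices in different parts. Hamilton decompositions of $K_{n \times m}$ go back to Laskar and Auerbach \cite{LA}, and further results are reviewed in \cite{BS}. Our purpose is to give a short proof of the main theorem of Bahmanian and \v{S}ajna \cite{BS}, which transfers cycle decompositions from complete multigraphs to complete equipartite ones.

\begin{theo}\label{thm:main} {\rm \cite[Theorem 1.4]{BS}}
For all positive integers $\lambda,m,n,c_1,\ldots,c_k$, if $\lambda m K_n$ has a $(c_1,\ldots,c_k)$-cycle decomposition, then $\lambda K_{n\times m}$ has a $(c_1m,\ldots,c_km)$-cycle decomposition.
\end{theo}

Theorem~\ref{thm:BHMS} plays no part in our proof, but the two theorems combine to give explicit sufficient conditions.

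\begin{cor}
If {\rm (B1)--(B4)} hold with $\mu=\lambda m$, then $\lambda K_{n\times m}$ has a $(c_1m,\ldots,c_km)$-cycle decomposition.
\end{cor}

The proof in \cite{BS}, which is the only earlier one we know of, uses the amalgamation-detachment method of Hilton \cite{H} and Hilton and Rodger \cite{HR}; see \cite{BR} for a general detachment theorem. It splits off one vertex at a time from $\lambda m^2K_n$, while keeping track of vertex weights, multiplicities, degrees, and connectivity. Each step applies de Werra's theorem on equitable edge colourings twice and ends with three cases, and odd degree is treated afterwards. The sequel \cite{BS2} sharpens the statement by re-examining the same induction.

We work in $\lambda K_{n\times m}$ from the start. Replacing edges by perfect matchings {\em lifts} the given cycles to 2-regular graphs of the correct orders. We then {\em merge} the cycles within each of these graphs. The key observation is that, for two vertices in the same part, a single red-blue colouring of their edges merges the cycles through them in all of the 2-regular graphs simultaneously. No weights or intermediate graphs are needed, and the 1-factor is handled in the same step.

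The ingredients have precedents. Lifting by matchings is standard, and is used in \cite[Section 4]{BS}, where the cycle structure of only some of the lifted graphs is controlled. Cutting cycles at two vertices with the same neighbours, and exchanging edges between these vertices, is the idea behind the switching technique of Bryant, Horsley, and Maenhaut \cite{BHM}. There the exchange preserves cycle lengths, whereas here it is chosen to join cycles. Bryant \cite{B} used exchanges between symmetric vertices to give short proofs of results on almost regular colourings, and Hilton and Johnson \cite{HJ} used edge exchanges to obtain factorizations with prescribed connectivity. Finally, forcing two edges that enter the same component to receive different colours is also how connectivity is maintained in \cite{H,BS}.

Section 2 fixes the terminology, and Section 3 proves Theorem~\ref{thm:main}. In Section 4 we note that the same argument applies with any multigraph in place of $\lambda K_n$.

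\section{Preliminaries}

Graphs are finite and have no loops. Parallel edges are allowed, and two parallel edges form a cycle of length 2. We write $\mult_{\G}(u,v)$ for the number of edges joining $u$ and $v$ in $\G$, and $\mu\G$ for the graph obtained by replacing every edge of $\G$ with $\mu$ parallel edges. A 2-regular subgraph need not be spanning; its {\em cycles} are its connected components.

Distinct vertices $u$ and $v$ are {\em twins} in $\G$ if they are non-adjacent and $\mult_{\G}(u,w)=\mult_{\G}(v,w)$ for every other vertex $w$. In particular, any two vertices in the same part of $\lambda K_{n\times m}$ are twins.

A {\em pairing} of a set is a partition of it into 2-element subsets. We need one familiar fact.

\begin{lemma}\label{lem:pair}
Given two pairings of a finite set $S$, we can colour $S$ red and blue so that every pair of either pairing has one element of each colour.
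\end{lemma}

\begin{proof}
View the pairings as two perfect matchings on the vertex set $S$. Together they form disjoint cycles (possibly of length 2) that alternate between the two matchings, and so have even length. Colour the vertices of each cycle alternately.
\end{proof}

\section{Proof of the main result}

We begin with the merging step.

\begin{lemma}\label{lem:merge}
Let $u$ and $v$ be twins in a graph $\G$. Suppose that $\G$ is decomposed into 2-regular subgraphs $F_1,\ldots,F_k$ and possibly a 1-factor, where each $F_i$ contains both or neither of $u$ and $v$. Then $\G$ can be decomposed into 2-regular subgraphs $F_1',\ldots,F_k'$, and a 1-factor if there was one before, so that for every $i$:
\begin{description}
\item[(M1)] $V(F_i')=V(F_i)$;
\item[(M2)] vertices on a common cycle of $F_i$ are on a common cycle of $F_i'$; and
\item[(M3)] if $F_i$ contains $u$ and $v$, then $u$ and $v$ are on a common cycle of $F_i'$.
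\end{description}
\end{lemma}

\begin{proof}
Let $S$ be the set of edges incident with $u$ or $v$. Each of them has exactly one end in $\{u,v\}$. We define two pairings of $S$.

{\em First pairing.} For each vertex $w \notin \{u,v\}$, pair the edges joining $w$ to $u$ with the equally many edges joining $w$ to $v$.

{\em Second pairing.} For each $F_i$ containing $u$ and $v$, let $Z_i$ be the union of the one or two cycles of $F_i$ that meet $\{u,v\}$. Cutting $Z_i$ at $u$ and $v$ breaks it into two {\em segments}: the two $u$--$v$ paths if $Z_i$ is one cycle, and the two opened cycles otherwise. Either way, each segment consists of an edge of $S$, then a path avoiding $u$ and $v$ (possibly a single vertex), and then another edge of $S$. Pair the two end edges of each segment. If there is a 1-factor, also pair its two edges in $S$.

Colour $S$ as in Lemma~\ref{lem:pair}. Now move the end in $\{u,v\}$ of every red edge to $u$, and that of every blue edge to $v$. Each edge keeps its other end, and stays in its member of the decomposition.

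By the first pairing, the edges from any vertex $w$ to $\{u,v\}$ are still shared equally between $u$ and $v$. Thus no multiplicity has changed, and we again have a decomposition of $\G$. By the second pairing, the 1-factor still has one edge at each of $u$ and $v$, so it remains a 1-factor. Likewise, every segment has become a $u$--$v$ path with the same interior as before. The two segments of $Z_i$ have disjoint interiors, so they now form a single cycle with vertex set $V(Z_i)$. All other cycles are untouched, and (M1)--(M3) follow.
\end{proof}

\begin{proofof}~\ref{thm:main}.
Both $\lambda mK_n$ and $\lambda K_{n\times m}$ have degree $\lambda m(n-1)$, so a 1-factor is required in both decompositions or in neither. Let $C_1,\ldots,C_k$ be the cycles in the given decomposition of $\lambda mK_n$, with $C_i$ of length $c_i$, and fix a vertex $x_i$ of each $C_i$. Label the parts of $\lambda K_{n\times m}$ as $V_x=\{x\}\times\ZZ_m$, where $x$ ranges over the vertices of $\lambda mK_n$.

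{\em Lifting.} The edges between two parts $V_x$ and $V_y$ split into $\lambda m$ perfect matchings, namely $\lambda$ copies of $\{(x,a)(y,a+d): a\in\ZZ_m\}$ for each $d\in\ZZ_m$. Assign these matchings bijectively to the $\lambda m$ edges joining $x$ and $y$ in $\lambda mK_n$, and replace every edge of the given decomposition by its matching. We obtain a decomposition of $\lambda K_{n\times m}$ in which the 1-factor, if any, has become a 1-factor, and each $C_i$ has become a graph $F_i$ such that
\begin{description}
\item[(P1)] $F_i$ is 2-regular with vertex set $V(C_i)\times\ZZ_m$; and
\item[(P2)] every cycle of $F_i$ meets $V_{x_i}$.
\end{description}
Property (P2) holds because from any vertex of $F_i$ we can follow the matchings around $C_i$ until we reach $V_{x_i}$.

{\em Merging.} Apply Lemma~\ref{lem:merge} in turn to each of the pairs of twins $(x,0)$, $(x,a)$ with $a \ne 0$, in any order, still calling the resulting graphs $F_i$. By (M1) and (M2), Properties (P1) and (P2) hold throughout, and (P1) guarantees that the lemma applies each time. At the end, by (M3) and (M2), all of $V_{x_i}$ lies on the cycle of $F_i$ through $(x_i,0)$. By (P2), this is the only cycle of $F_i$, and by (P1) its length is $c_im$.
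\end{proofof}

The following example illustrates the proof, and shows that a careful choice of matchings cannot replace the merging step.

\begin{example}{\rm
Take $\lambda=1$, $m=2$, and $n=3$, and decompose $2K_3$ into two triangles. Let the parts of $K_{3\times 2}$ be $\{x_0,x_1\}$, $\{y_0,y_1\}$, and $\{z_0,z_1\}$. Between any two parts there is one matching that preserves subscripts and one that reverses them. A triangle lifts to a 6-cycle exactly when it receives an odd number of reversing matchings. As there are three of these in all, no assignment produces two 6-cycles.

Let $F_1$ consist of the triangles $x_0y_0z_0$ and $x_1y_1z_1$, and let $F_2$ be the 6-cycle $x_0y_1z_0x_1y_0z_1$. For the twins $x_0$ and $x_1$, the two pairings link the edges of $S$ in the cyclic order
$$x_0y_0,\quad x_0z_0,\quad x_1z_0,\quad x_0y_1,\quad x_1y_1,\quad x_1z_1,\quad x_0z_1,\quad x_1y_0.$$
Attaching these edges alternately to $x_0$ and $x_1$ gives the 6-cycles $F_1'=x_0y_0z_0x_1z_1y_1$ and $F_2'=x_0z_0y_1x_1y_0z_1$, which decompose $K_{3\times 2}$.
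}\end{example}

\section{Further cycle decompositions}

Our proof does not use the completeness of the graphs, and it identifies the vertex set of every cycle. For any graph $\HH$, let $\HH^{(m)}$ be the graph on $V(\HH)\times\ZZ_m$ in which $(x,a)$ and $(y,b)$ are joined by $\mult_{\HH}(x,y)$ edges if $x \ne y$, and by none if $x=y$. Thus $(\lambda K_n)^{(m)}=\lambda K_{n\times m}$.

\begin{theo}\label{thm:general}
If $m\HH$ is decomposed into cycles $C_1,\ldots,C_k$ and possibly a 1-factor, then $\HH^{(m)}$ can be decomposed into cycles $C_1',\ldots,C_k'$, and a 1-factor if there was one before, so that $V(C_i')=V(C_i)\times\ZZ_m$ for every $i$.
\end{theo}

\begin{proof}
Vertices of $\HH^{(m)}$ with the same first coordinate are twins. Hence the lifting and merging steps above apply unchanged, with $\mult_{\HH}(x,y)$ in place of $\lambda$ for each pair $x,y$. The vertex sets are given by (P1).
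\end{proof}

For $\HH=\lambda K_n$ this is \cite[Theorem 3.2]{BS2}, from which it is deduced there that resolvable cycle decompositions of $\lambda mK_n$ yield resolvable cycle decompositions of $\lambda K_{n\times m}$.

\end{document}
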